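# Vertex Splitting to Planarity in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splitting a vertex replaces it by two copies and hands each of its edges to one of them. The *splitting number* of a graph is the least number of splits that make it planar, and Planar Vertex Splitting (PVS) asks whether this number is at most $k$. The best known dependence on $k$ is that of the $2^{\mathrm{poly}(k)} n^2$-time algorithm of Colin de Verdière and Hliněný. We give a deterministic algorithm with running time $2^{O(k)} n^{O(1)}$ that also finds the splits. Under the Exponential Time Hypothesis, they cannot be found in time $2^{o(k)} n^{O(1)}$.

The algorithm rests on a structural result. After polynomial-time preprocessing, any connected plane drawing that uses $k$ splits can be turned into an optimal one by cutting it along $O(k)$ segments and gluing the parts together differently.

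## 1 Introduction

Crossings make a drawing hard to read. One way to remove them without discarding any edge is to show some vertices more than once. A *vertex split* replaces a vertex by two copies and attaches each of its edges to one of the copies. The number of splits needed to reach a planar graph is a classical measure of non-planarity, the *splitting number*. Faria et al. showed that computing it is NP-hard [10] and Max SNP-hard [11], even for cubic graphs.

Nöllenburg et al. [19] proved that the graphs that can be split into a minor-closed class with $k$ splits again form a minor-closed class. This gives a non-uniform FPT algorithm with no bound on the dependence on $k$. Baumann, Pfretzschner and Rutter [3] gave a linear kernel and an $O((6k+12)^k m)$-time algorithm for splitting to pathwidth at most 1; see [12] for later improvements. They also obtained uniform FPT algorithms for all MSO$_2$-definable target classes of bounded treewidth. Their approach does not reach the planar graphs, the class that motivates the operation. We consider this case, with every vertex splittable ($S=V$ in their notation).

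> **Planar Vertex Splitting (PVS)**
> **Input:** A graph $G$ and an integer $k$.
> **Question:** Can $G$ be made planar by at most $k$ vertex splits?

Colin de Verdière and Hliněný [6] found the first uniform FPT algorithm for PVS, by a reduction to embedding graphs in 2-complexes [7]. It runs in time $2^{\mathrm{poly}(k)} n^2$, or in time $f(k)\,n$ for some function $f$. For comparison, planarization by $k$ vertex deletions [14] and drawing with $k$ crossings [17] admit $2^{O(k\log k)}n$-time algorithms.

Splitting poses two difficulties of its own. A single split can redistribute arbitrarily many edges, so a solution is not described by $k$ vertices. Moreover, $k$ splits at one vertex can divide $2k$ edges in $k^{\Omega(k)}$ ways. The natural dynamic program over a tree decomposition of $G$ is therefore not single-exponential.

We show that PVS can nevertheless be solved in time $2^{O(k)}n^{O(1)}$. By iterative compression [20], we may assume that a solution with $k+1$ splits is known.

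First, in Section 3, we shrink the parts of this solution that are attached at few vertices. This is a form of protrusion replacement [4].

Second, in Section 4, we prove that some optimal drawing then differs from the known one in only $O(k)$ *corners*, the angles between consecutive edges at a vertex. The proof combines exchange arguments with Euler's formula. Comparing two embeddings of one graph goes back to Whitney [24]; see also Mohar and Robertson [18]. Here the two embeddings belong to different splittings of the graph.

Finally, in Section 5, we show that there are only $2^{O(k)}$ topologically different ways to choose these corners, and that the best regluing for each can be found in time $2^{O(k)} n^{O(1)}$. We use ideas from Baker's layering [2], Dorn's embedded dynamic programming [9] and color coding [1]. The regluing is computed along separators of the unknown solution rather than of $G$, which avoids the $k^{\Omega(k)}$ partitions. We also observe that the exponent $O(k)$ is optimal.

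## 2 Preliminaries

Graphs are finite and may have loops and parallel edges. They have no isolated vertices unless stated otherwise. We write $n$ for the number of vertices plus edges of the input graph.

A *splitting* of $G$ is a graph $H$ with the same edges, in which each vertex $v$ is replaced by one or more *copies* and each edge end at $v$ is attached to one of them. It uses $|V(H)|-|V(G)|$ splits. A *solution* is a planar splitting, and $\mathrm{spl}(G)$ is the number of splits of an optimal solution. The *terminals* of $H$ are the copies of those vertices that have at least two copies. A splitting with $k$ splits has at most $2k$ terminals.

The splitting number does not increase under taking minors [19], and it is additive over components. We therefore assume that $G$ is connected. Every optimal solution is then connected, since otherwise we could identify two copies of a vertex that lie in different components.

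**Gluings.** We describe drawings in the style of graph-encoded maps [15]. For each edge $uv$ of $G$, take a quadrilateral *tile* that has the edge as a diagonal. The two nodes of the tile on this diagonal are *vertex-nodes*, with *labels* $u$ and $v$. The other two are *face-nodes*. The four sides of a tile are *flags*. Each flag joins a vertex-node to a face-node and inherits the label of the former.

A *gluing* $\nu$ is a perfect matching of the flags in which matched flags have the same label. Its pairs are called *corners*. Gluing the tiles along the corners, vertex-node to vertex-node, produces a closed surface. On this surface, the diagonals form a splitting $H_\nu$ of $G$, whose faces correspond to the face-nodes. The corners form a bipartite graph $R_\nu$, the *radial graph*, whose faces are the tiles.

We call $\nu$ *planar* if every component of the surface is a sphere. Every plane drawing of a solution gives a planar gluing, by matching the two flags of each angle between consecutive edges. Let $\rho(\nu)$ be the number of vertices of $H_\nu$ minus its number of components.

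**Proposition 1.** *Let $c,c'$ be distinct corners of a planar gluing $\nu$ that have the same label.*

*(a) If they lie in different components, then either way of matching the flags of $c$ with those of $c'$ gives a planar gluing with the same value of $\rho$.*

*(b) If they have the same face-node, then their four flags can be rematched to give a planar gluing $\nu'$ such that either $\rho(\nu')<\rho(\nu)$, or $\rho(\nu')=\rho(\nu)$ and $\nu'$ has one more component.*

*Proof.* In (a), we slit two spheres and glue them along the slits. We obtain one sphere, in which two vertices have been merged.

In (b), let $f$ be the common face-node and let $x,y$ be the vertex-nodes of $c,c'$. Cut along $x f y$. On each side of the cut, match the two flags that meet at $f$. If $x\ne y$, we obtain a sphere in which $x$ and $y$ are merged. If $x=y$, we obtain two spheres, each with its own copy of $x$. ∎

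**Patches.** Let $\mu$ be a gluing whose surface is a single sphere. We regard a nonempty set $\Gamma\subseteq\mu$ of corners as a subgraph of $R_\mu$ without isolated nodes. Gluing the tiles only along $\mu\setminus\Gamma$ produces the *patches* of $\Gamma$. Each patch is a sphere with holes, and its interior is a face of $\Gamma$.

The boundary circles of the patches consist of the flags of $\Gamma$. We call the nodes on these circles *vertex sectors* and *face sectors*. Each sector joins two flags, and a node of degree $d$ in $\Gamma$ is made of $d$ sectors. In particular, there are $|\Gamma|$ vertex sectors.

We use the following known results. A *rooted minor* is obtained by deleting edges, deleting non-roots, and contracting edges with at most one root as an end.

**Proposition 2.**

*(a) For every $r$, each class of graphs with $r$ numbered roots that is closed under rooted minors can be recognized in polynomial time [21, 22].*

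*(b) Call two graphs with $r$ numbered roots equivalent if, for every third such graph, gluing it to them along the roots gives two planar graphs or two non-planar graphs. For every $r$, there are finitely many equivalence classes [8].*

*(c) There are $2^{O(m)}$ rooted connected plane maps with $m$ edges [23]. They can be listed in time $2^{O(m)}$.*

*(d) A tree decomposition of width $O(\sqrt m)$ of an $m$-vertex planar graph can be computed in polynomial time [16].*

## 3 Reduction Rules for Planar Vertex Splitting

In this section, we are given $G$ together with a connected solution $H$ that has at least one split. Our goal is to bound the size of every part of $H$ that has few terminals and a small boundary. Set $b=26$.

Let $B\subseteq V(H)$. A *$B$-bridge* is either an edge with all its ends in $B$, or a component of $H-B$ (its *interior*) together with all incident edges. Its *attachments* are its vertices in $B$. A bridge is *clean* if its interior contains no terminal.

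Each interior vertex of a clean bridge is the only copy of its vertex of $G$. We can thus modify a clean bridge in $H$ and in $G$ simultaneously. Our rules do this, for sets $B$ of size at most $b$.

We call a rule *safe* if it has three properties:

- It preserves $\mathrm{spl}(G)$.
- It leaves $H$ a connected solution with the same terminals.
- An optimal solution of the new graph can be turned into one of the old graph in polynomial time.

### 3.1 Bridges with Few Attachments

**Reduction Rule 1.** *If a clean bridge has exactly one attachment, delete its edges and its interior. If two clean bridges have the same two attachments $u,v$ and no others, replace both by a single edge $uv$.*

*Proof of Safeness.* The new graphs are minors of the old ones. Hence $H$ stays planar and $\mathrm{spl}(G)$ does not increase. Also, $H$ stays connected and retains all its terminals, of which there are at least two.

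Conversely, take a solution of the new graph. A planar bridge with one attachment can be drawn next to any copy of that attachment. In the second case, each of the two bridges stays planar when the edge $uv$ is added, because the other bridge contains a $u$–$v$ path. So both can be drawn in a thin neighborhood of the edge $uv$. No further split is needed. ∎

### 3.2 Large Bridges

Next we replace large bridges by equivalent small ones. A *piece* is a planar graph with at most $b$ numbered, pairwise non-adjacent attachments without loops, whose other vertices (the *interior*) induce a nonempty connected graph. Every clean bridge with nonempty interior is a piece.

Set $b'=b+b(b+1)^2$. A *host* is a graph $C$, possibly with isolated vertices, that has at most $b'$ distinguished vertices called *sockets*. Each socket *accepts* a subset of $\{1,\dots,b\}$.

A piece $P$ *fits* $(C,a)$ if the following can be done so that the union with $C$ is planar:

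1. Apply at most $a$ splits to interior vertices of $P$.
2. Move each edge end at attachment $i$ to some socket that accepts $i$.

The *signature* of $P$ consists of its number of attachments and the set of all pairs $(C,a)$ with $a\le b$ that it fits.

**Lemma 1.** *There are finitely many signatures. Given $P$ and $(C,a)$ with $a\le b$, a fit can be found in polynomial time if one exists. The signature of $P$ can be determined in polynomial time.*

*Proof.* Whether $P$ fits $(C,a)$ depends only on $a$, on the sets accepted by the sockets, and on the class of $C$ in Proposition 2(b). So a signature is determined by the answers for a fixed finite list of pairs. It remains to find a fit.

We try all choices of the interior vertices to be split and of their numbers of copies, and we add a new socket for each copy. Call the attachments and the chosen vertices *pending*. Regard the disjoint union of $P$ and $C$ as a graph whose roots are the sockets and the pending vertices. The number of roots is bounded. We must decide whether the edge ends at the pending vertices can be moved to their permitted sockets so that the graph becomes planar.

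This property is closed under rooted minors. The only case to check is the contraction of an edge from a pending vertex to a non-root $v$. Here we send all edges of $v$ to the socket that received the contracted edge.

By Proposition 2(a), the property can be tested in polynomial time. We obtain a fit by moving the edge ends one at a time, always to a socket for which the test stays positive. ∎

For each signature, fix a piece with this signature that has as few edges as possible. Let $K_0$ be the largest number of edges of a fixed piece.

**Reduction Rule 2.** *If a clean bridge $P$ with nonempty interior has more edges than the fixed piece $P_0$ with the same signature, replace $P$ by $P_0$.*

*Proof of Safeness.* The rest of $H$ is a host whose sockets are the attachments of $P$, each accepting its own number. The piece $P$ fits this host with $a=0$, hence so does $P_0$. Thus $H$ stays planar, and it clearly stays connected.

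Let $I$ be the interior of $P$, and let $H^*$ be an optimal solution of $G$. Let $C$ be the subgraph of $H^*$ formed by the edges outside $P$. Let $a$ be the number of splits that $H^*$ applies to $I$, and let $a'$ be the number of copies of vertices outside $I$ that are not in $C$. Then
$$|V(H^*)|=|V(C)|+|I|+a+a'.$$
The disjoint union of $C$ and $P$ is also a solution, with at most $|V(C)|+|I|+b$ vertices. Hence $a+a'\le b$. In particular, the copies of $I$ induce at most $b+1$ components in $H^*$.

Suppose one of these components is adjacent to $m$ vertices of $C$ that are copies of the same vertex. Contracting the component together with them shows that $C$ stays planar when they are identified. The disjoint union of this graph and $P$ is a solution with at most $|V(C)|-(m-1)+|I|+b$ vertices. Hence $m\le b+1$.

It follows that the edges of $P$ meet at most $b+(b+1)\cdot b\cdot(b+1)=b'$ copies of vertices outside $I$. Add to $C$ those of them that it does not contain yet, and make all of them sockets. A socket accepts $i$ if it is a copy of the same vertex of $G$ as attachment $i$.

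Now $H^*$ is a fit of $P$ into $(C,a)$. So $P_0$ fits $(C,a)$ too, and this gives a solution of the new graph with no more splits. The same argument applies with $P$ and $P_0$ exchanged. Therefore the splitting number is preserved, and Lemma 1 computes the required fit of $P$ from an optimal solution of the new graph. ∎

Both rules decrease the number of edges. They can be applied exhaustively in polynomial time by trying all sets $B$. We call $H$ *reduced* if neither rule applies.

**Lemma 2.** *There is a constant $K$ with the following property. Let $H$ be reduced and let $U\subseteq E(H)$. Suppose that at most 26 of the vertices incident with $U$ are terminals or are incident with an edge outside $U$. Then $|U|\le K$.*

*Proof.* Let $B$ be the set of these vertices. Then $U$ is a union of clean $B$-bridges. By Rule 1, at most $\binom b2$ of them have fewer than three attachments. At most $2b$ have three or more, since contracting their interiors gives a planar bipartite graph. By Rule 2, each bridge has at most $K_0$ edges. ∎

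## 4 Optimal Solutions Close to a Given Drawing

Let $H$ be a reduced connected solution with $k\ge1$ splits and terminal set $T$. Fix a plane drawing of $H$, with gluing $\mu$ and radial graph $R=R_\mu$. We show that some optimal solution keeps all but $O(k)$ corners of $\mu$.

### 4.1 Short Curves

A *short curve* is a subgraph of $R$ with at most 24 edges that is one of the following:

- a path between two distinct terminals;
- a cycle such that each of the two open discs it bounds contains a terminal.

**Lemma 3.** *Every family of pairwise edge-disjoint short curves has $O(k)$ members.*

*Proof.* We first find a set $X_0\supseteq T$ of $O(k)$ nodes that meets every curve. Take a maximal set of node-disjoint cycles of the family that avoid $T$. They divide the sphere into regions. These regions form a tree whose edges are the cycles.

Every leaf region contains a terminal. So the tree is a union of at most $2|T|$ paths whose inner regions are annuli without terminals. The inner regions of one such path are bounded by two cycles, which have at most 24 vertex-nodes in total. By Lemma 2, they contain at most $K$ tiles. Hence we have taken $O(k)$ cycles. Let $X_0$ consist of $T$ and their nodes.

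We now proceed in rounds. At the start of round $i$, each remaining curve is either a path with two distinct ends in $X_i$, or one of the original cycles. Replace curves by subpaths with distinct ends in $X_i$ until no curve has an inner node in $X_i$. A cycle with only one node in $X_i$ is kept and regarded as a loop at that node.

Select a maximal set of curves whose inner nodes are pairwise disjoint. They are the edges of a plane multigraph $M$ on the vertex set $X_i$. No face of $M$ is a disc bounded by a single loop, because both sides of a loop contain terminals.

Call a face of $M$ a *digon* if it is a disc bounded by two edges. Suppose there are $K+1$ digons in a row, each sharing an edge with the next, and consider the tiles inside them. Every vertex of these tiles that is a terminal or meets another tile lies on the first or the last curve of the row. Each of these two curves has at most 13 vertex-nodes, which contradicts Lemma 2.

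Thus, merging each row of digons into one edge divides the number of edges of $M$ by at most $K+1$. By Euler's formula, at most $3|X_i|$ edges remain. So we have selected $O(|X_i|)$ curves. Remove them from the family, and add their nodes to $X_i$ to obtain $X_{i+1}$.

By maximality, each remaining curve has an inner node in $X_{i+1}$, so it becomes shorter in the next round. Curves of length 1 are always selected. The family is therefore empty after 24 rounds, and each round increases $|X_i|$ by at most a constant factor. ∎

### 4.2 Exchange Arguments

Among all planar gluings that minimize $\rho$, choose one, $\mu^*$, that has as many corners in common with $\mu$ as possible. We call any such gluing *extremal*. Put
$$H^*=H_{\mu^*},\qquad \Gamma=\mu\setminus\mu^*,\qquad \Gamma^*=\mu^*\setminus\mu,\qquad N=|\Gamma|=|\Gamma^*|.$$
We may assume $N>2$, as there is nothing to prove otherwise.

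**Lemma 4.** *(a) $H^*$ is connected and is an optimal solution.*

*(b) Distinct corners of $\Gamma^*$ with the same face-node have different labels.*

*Proof.* Suppose an extremal gluing is disconnected. Since $H$ is connected, some corner of $\mu$ has its two flags in different components. The corners of the extremal gluing that contain these flags are not in $\mu$. By Proposition 1(a), we can rematch them so as to gain a common corner without changing $\rho$, a contradiction.

So every extremal gluing is connected. For every planar gluing $\nu$ we get $|V(H^*)|=\rho(\mu^*)+1\le\rho(\nu)+1\le|V(H_\nu)|$. This proves (a).

If (b) fails, apply Proposition 1(b) to the two corners. No common corner is lost. We either decrease $\rho$ or obtain a disconnected extremal gluing, and both are impossible. ∎

Both $\mu$ and $\mu^*$ thus give a single sphere. The sets $\Gamma$ and $\Gamma^*$ have the same flags and the same patches.

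For a vertex sector $\sigma$, let $d(\sigma)$ be the degree in $\Gamma$ of its node. If the patch of $\sigma$ is a disc, let $j(\sigma)$ be the number of vertex sectors of that patch. Otherwise let $j(\sigma)=\infty$.

**Lemma 5.** *Every vertex sector $\sigma$ has $j(\sigma)\ge2$. If the label of $\sigma$ is split neither in $H$ nor in $H^*$, then $d(\sigma)\geq 2$ and $(d(\sigma),j(\sigma))\neq(2,2)$.*

*Proof.* Suppose $j(\sigma)=1$. The patch has two boundary flags. They have the same label and meet in a face sector, so by Lemma 4(b) they form a corner of $\mu^*$. The patch then closes up to a component of $H^*$. This is all of $H^*$, so $N=1$, a contradiction.

Now let the label of $\sigma$ be split in neither solution. If $d(\sigma)=1$, only two flags of $\Gamma$ have this label. Both gluings must match them with each other, which is impossible.

Suppose $d(\sigma)=j(\sigma)=2$. Let $\sigma$ join the flags $a,a'$, and let the other sector at its node join $c,c'$. Choose the names so that $\mu$ contains $\{a,c\}$ and $\{a',c'\}$. The gluing $\mu^*$ matches these four flags differently and does not split their vertex. So it contains $\{a,c'\}$ and $\{a',c\}$.

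The patch of $\sigma$ is a disc with four boundary flags. They are not $a,a',c,c'$, since otherwise the patch would be all of $H^*$ and $N=2$. Cut the patch out of the sphere of $\mu^*$ and glue it back after the reflection that fixes its two vertex sectors. This reflection exchanges $a$ and $a'$.

We obtain a sphere with the same number of vertices. No common corner is lost, and $\{a,c\}$ is gained. This contradicts extremality. ∎

The next lemma connects the faces of $H^*$ with the short curves of $H$. For a flag $a$, let $[a]$ be the corner of $\mu$ that contains it.

**Lemma 6.** *Let $f$ be a face-node of degree at most 12 in $\Gamma^*$. Then there is a short curve all of whose edges have the form $[a]$, where $a$ is a flag of a corner of $\Gamma^*$ at $f$.*

*Proof.* Around $f$, corners $c_1,\dots,c_\ell$ of $\Gamma^*$ alternate with face sectors, where $\ell\le12$. Write $c_i=\{a_i,b_i\}$, so that $b_i$ and $a_{i+1}$ meet in a face sector. Indices are taken modulo $\ell$.

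By Lemma 4(b), the corners $c_i$ have pairwise different labels. As $c_i\notin\mu$, the $2\ell$ edges $[a_i],[b_i]$ of $\Gamma$ are therefore distinct. In $R$, the edges $[b_i]$ and $[a_{i+1}]$ have the same face-node. The vertex-nodes of $[a_i]$ and $[b_i]$ are copies of the same vertex of $G$. We say that $i$ is a *jump* if they are different copies. In that case both are terminals.

Suppose there is a jump. The edges from one jump to the next form a walk in $R$ of length at most 24 between two terminals. These terminals are distinct: they have different labels if the two jumps differ, and they are different copies if there is only one jump. So the walk contains a short curve.

Suppose there is no jump. Then $[a_1],[b_1],\dots,[a_\ell],[b_\ell]$ is a closed walk in $R$ that repeats no edge and no vertex-node. Let $Z$ be a shortest closed subwalk. It is a cycle, and it is either the whole walk or begins and ends at a face-node.

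Each vertex-node $x_i$ of $Z$ thus corresponds to a corner $c_i$. The cycle enters $x_i$ through $[a_i]$ and leaves it through $[b_i]$. The $x_i$ occur on $Z$ in the order in which the $c_i$ occur around $f$. We claim that $Z$ is a short curve.

Suppose that one of the open discs bounded by $Z$, say $D$, contains no terminal. Let $F$ be the set of edges of $H$ whose tiles lie in $D$. We modify the drawing of $H^*$ in two steps.

1. In the face $f$, draw a copy of the closure of $D$ with the edges of $F$, so that each $x_i$ is placed on the vertex at the corner $c_i$. Mirror the copy if necessary, so that $Z$ runs parallel to the boundary of $f$ in the direction of increasing indices.
2. Erase the old drawing of the edges of $F$, and all vertices that become isolated.

This is a plane drawing of a splitting of $G$. Let $\nu$ be its gluing.

A vertex of $H$ inside $D$ is not a terminal, so all edges of the corresponding vertex of $G$ are in $F$. Its old copies disappear and it gets one new copy. No other copies are created. Hence $\rho(\nu)\le|V(H^*)|-1=\rho(\mu^*)$.

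The gluing $\nu$ contains every corner of $\mu$ inside $D$. It also contains every corner of $\mu\cap\mu^*$ outside $D$, since these are affected by neither step. No corner of $\mu\cap\mu^*$ lies on $Z$. So no common corner is lost, and by extremality none is gained. This has two consequences.

- No edge of $\Gamma$ lies inside $D$. Hence the only flags of $\Gamma$ on tiles of $F$ are those on $Z$, one for each edge of $Z$.
- For each $x_i$ on $Z$, the flags $a_i$ and $b_i$ belong to tiles of $F$. Indeed, suppose that $a_i$ does not. Then the other flag of $[a_i]$ does, and Step 1 places it next to $a_i$. So $\nu$ would gain the corner $[a_i]$. The same holds for $b_i$.

The flags of $\Gamma$ on tiles of $F$ are thus exactly these $a_i$ and $b_i$, and $\mu^*$ matches them among themselves. All other flags of $F$ are matched within $F$ by common corners. So $F$ is a union of components of $H^*$. But $H^*$ is connected, and there are tiles on both sides of $Z$. This is a contradiction. ∎

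### 4.3 Counting the Corners

**Theorem 1.** *There is a constant $c_0$ with the following property. If $\mu$ is the gluing of a plane drawing of a reduced connected solution with $k\ge 1$ splits, then some optimal solution has a planar gluing that contains all but at most $c_0k$ corners of $\mu$.*

*Proof.* We show that $N=O(k)$. Let $v$ and $v^*$ be the numbers of vertex-nodes of $\Gamma$ and $\Gamma^*$. Let $f^*$ be the number of face-nodes of $\Gamma^*$, and let $p$ be the number of patches that are discs.

All other patches have Euler characteristic at most 0. So Euler's formula for $\Gamma^*$ gives $v^*+f^*-N+p\ge2$. The vertices in the interior of patches are common to $H$ and $H^*$, and $|V(H^*)|\le|V(H)|$. Hence $v^*\le v$, and
$$N< v+p+f^*.$$

We first bound $v+p$. Summing over the $N$ vertex sectors, we have
$$v+p=\sum_\sigma\left(\frac1{d(\sigma)}+\frac1{j(\sigma)}\right).$$
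By Lemma 5, a term is at most $5/6$ unless $d(\sigma)\le2$ and the label of $\sigma$ is split in $H$ or in $H^*$. At most $3k$ vertices of $H$ have such a label. So there are at most $6k$ exceptional terms, each at most $3/2$. Therefore $v+p\le 5N/6+9k$.

Now let $q$ be the number of face-nodes of degree at most 12 in $\Gamma^*$. Then $f^*\le q+N/13$. Lemma 6 gives a short curve for each of these $q$ nodes.

An edge of $\Gamma$ has two flags, so it lies on at most two of these curves. Each curve thus shares an edge with at most 24 others, and at least $q/25$ of them are pairwise edge-disjoint. By Lemma 3, $q=O(k)$.

Altogether, $N<(5/6+1/13)N+O(k)$. Since $5/6+1/13<1$, we get $N=O(k)$. ∎

## 5 FPT Algorithm for Planar Vertex Splitting

We keep the notation $H$, $T$, $\mu$ and $R$ from Section 4. A *reassembly* of a set $\Gamma\subseteq\mu$ is a gluing that contains $\mu\setminus\Gamma$ and whose surface is a single sphere. By Theorem 1 and Lemma 4(a), some reassembly of a set of at most $c_0k$ corners is optimal. There are $n^{O(k)}$ such sets, but only their topology matters.

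Two sets $\Gamma,\Gamma'\subseteq\mu$ are *similar* if some homeomorphism of the sphere maps the graph $\Gamma$ isomorphically onto $\Gamma'$ in such a way that

- vertex-nodes go to vertex-nodes and face-nodes to face-nodes;
- every terminal on $\Gamma$ is fixed;
- non-terminals on $\Gamma$ go to non-terminals.

### 5.1 Enumerating the Cuts

**Lemma 7.** *Given $s\geq 1$, we can compute in time $2^{O(s+|T|)}n^{O(1)}$ a list of sets of at most $s$ corners such that every set of at most $s$ corners is similar to a member of the list.*

*Proof.* Adding the edges of $H$ to $R$ gives a triangulation $R^+$ of the sphere. Divide its nodes into levels by their distance from a fixed root, and let $p=2s+1$.

A set of at most $s$ corners has at most $2s$ nodes. So, for some residue modulo $p$, it avoids all levels with this residue. We try all residues. The nodes on these levels are *dead*, and all other nodes are *live*. A corner is live if both its nodes are. It suffices to treat sets of live corners.

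*A spanning tree with few live nodes on each fundamental cycle.* Let $i>0$, and let $Q$ be a component of the subgraph of $R^+$ induced by the levels at least $i$. We claim that the level-$i$ nodes of $Q$ induce a connected subgraph.

The levels below $i$ induce a connected subgraph, so they lie in one face of $Q$. The boundary of this face is connected and contains all level-$i$ nodes of $Q$. Conversely, each node on this boundary lies on a triangle inside the face. That triangle has a node outside $Q$, which must be on level $i-1$. So the boundary consists of level-$i$ nodes, and the claim follows.

We build a spanning tree $A$ of $R^+$. For every dead level $i>0$ and every such component $Q$, take a spanning tree of the level-$i$ nodes of $Q$ and one edge from them to level $i-1$. For every live node other than the root, take one edge to the previous level.

Consider an edge $uv\notin A$. Let $i$ be the largest dead level that exceeds neither the level of $u$ nor that of $v$, and let $i=0$ if there is none. Walking in $A$ from $u$ and from $v$ towards the root, we reach level $i$ after at most $p$ live nodes each. Both walks arrive in the same component $Q$, where they are joined through dead nodes, or they meet at the root. So every fundamental cycle of $A$ has at most $2p$ live nodes.

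*The dynamic program.* The edges outside $A$ define a spanning tree of the dual of $R^+$. Root it at any triangle. For a triangle $\tau$, let $D_\tau$ be the union of the triangles in its subtree. Unless $\tau$ is the root, $D_\tau$ is a closed disc bounded by a fundamental cycle. It is the union of $\tau$ and the discs of at most three children.

We say that a corner is *inside* $D_\tau$ if it lies in $D_\tau$ and is not an edge of its boundary. For every $\tau$, we compute a family $\mathcal F_\tau$ of sets of at most $s$ live corners inside $D_\tau$. We maintain that every such set is similar to a member of $\mathcal F_\tau$, by a homeomorphism of $D_\tau$ that fixes the boundary pointwise.

A *candidate* for $\mathcal F_\tau$ is a union of

- one member of the family of each child, and
- a set of live corners inside $D_\tau$ that lie on $\tau$ or on the boundary of a child's disc.

Only $O(p)$ corners are available for the second part. We form all candidates with at most $s$ corners. They have the required property, because homeomorphisms of the children's discs that fix their boundaries combine to one of $D_\tau$. At the root, we output all candidates.

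*Keeping the families small.* For each other triangle $\tau$, fix a connected subgraph $\Lambda$ of $R^+$. It consists of the boundary cycle of $D_\tau$ and a minimal forest that joins all terminals in $D_\tau$ to this cycle. *Mark* these terminals, the live nodes of the cycle, and one node of the cycle that serves as a root, with a fixed direction.

The *code* of a candidate $\Gamma$ is obtained from the plane graph $\Gamma\cup\Lambda$ as follows.

1. Suppress all unmarked nodes of degree 2 that are not on $\Gamma$.
2. Draw at most $s$ auxiliary edges to make the graph connected.
3. Color nodes and edges to record membership in $\Gamma$ and in $\Lambda$, the marks, and the two kinds of nodes.

A code is a rooted connected plane map with $O(s+|T|)$ edges and a bounded number of colors. By Proposition 2(c), there are $2^{O(s+|T|)}$ codes. Rooted maps can be compared in polynomial time.

Suppose two candidates have the same code. Then a homeomorphism of $D_\tau$ maps one to the other, maps $\Lambda$ to itself, and preserves the root. A rooted connected map has no nontrivial automorphism, so this homeomorphism fixes every marked node. The candidates meet the boundary only in marked nodes, so we can adjust the homeomorphism to fix the whole boundary.

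It therefore suffices to keep one candidate per code. This gives $|\mathcal F_\tau|\le2^{O(s+|T|)}$, and the running time follows. ∎

### 5.2 Reassembling the Patches

**Lemma 8.** *Given a set $\Gamma$ of $N$ corners, a reassembly of $\Gamma$ with the fewest vertices can be found in time $2^{O(N)}n^{O(1)}$. Similar sets have the same minimum number of vertices.*

*Proof.* Assume $N>0$. In any reassembly $\nu$, the corners outside $\mu\setminus\Gamma$ form a plane graph $J$ with $N$ edges. It is bipartite between vertex-nodes and face-nodes, and its faces are the patches of $\Gamma$. Writing $v(\cdot)$ for the number of vertex-nodes, we have
$$|V(H_\nu)|=|V(H)|-v(\Gamma)+v(J).$$

Every plane graph with $N$ edges and no isolated nodes arises from a connected plane map with at most $2N$ edges by deleting edges. By Proposition 2(c), we can list all possible $J$, up to homeomorphism, in time $2^{O(N)}$. It remains to decide which of them come from a reassembly.

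A face of $J$ may have several boundary walks. An *assignment* maps the boundary walks of $J$ bijectively to the boundary circles of the patches. It also aligns each walk with its circle, so that edge sides correspond to flags and visits to vertex-nodes correspond to vertex sectors. We require that

1. the walks of each face are mapped to exactly the circles of one patch;
2. all sectors assigned to the same vertex-node have the same label.

Every reassembly gives an assignment for its graph $J$. Conversely, given an assignment, match the two flags assigned to the two sides of each edge of $J$. By Condition 2, this completes $\mu\setminus\Gamma$ to a gluing. By Condition 1, its surface arises from the sphere by replacing each face of $J$ with a patch that has the same number of holes. This surface is connected and has Euler characteristic 2, so it is a sphere.

To find an assignment, introduce one variable for each face, each boundary walk and each vertex-node of $J$. Their values are, respectively, a patch, an aligned boundary circle of the right length, and a label occurring in $\Gamma$. There are $O(N)$ variables, each with $O(N)$ values.

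We impose two kinds of local constraints:

- A face and one of its walks are compatible if the chosen circle belongs to the chosen patch, and this patch has as many circles as the face has walks.
- A walk and a vertex-node on it are compatible if all sectors aligned with that node have the chosen label.

The only other constraint is that distinct walks receive distinct circles. Walks and circles both have total length $2N$, so such a map is a bijection. The constraints thus describe exactly the assignments.

The graph of the local constraints is planar. To see this, place the variable of a walk inside its face, next to the walk, and join it to the vertex-nodes along the walk and to the variable of the face. By Proposition 2(d), this graph has a tree decomposition of width $O(\sqrt N)$.

We run the usual dynamic program over this decomposition. A state consists of the values of the variables in the current bag and the set of circles used by walk variables that have already been forgotten. At a join, the two sets of used circles must be disjoint. When a walk variable is forgotten, its circle must be unused and is added to the set. There are at most $N$ circles, so there are $N^{O(\sqrt N)}2^N=2^{O(N)}$ states per bag. This proves the first statement.

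For the second, a homeomorphism between similar sets gives a bijection between their patches, circles, flags and sectors. Two vertex sectors have the same label precisely if they lie at the same node, or at terminals that are copies of the same vertex. The bijection preserves this relation. Hence the same graphs $J$ admit assignments for both sets, and the two sets have the same number of vertex-nodes. ∎

### 5.3 Iterative Compression

**Theorem 2.** *The problem Planar Vertex Splitting can be solved deterministically in time $2^{O(k)}n^{O(1)}$. For a yes-instance, an optimal solution is found within the same time.*

*Proof.* We treat the components of the input separately and add up their optima. For a connected graph, order the edges so that the first $i$ edges always form a connected graph $G_i$. We compute an optimal solution of each $G_i$ in turn, starting with the planar graph $G_1$. If $\mathrm{spl}(G_i)>k$, we stop and reject.

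Suppose we have an optimal solution of $G_i$ with at most $k$ splits. Attach one end of the next edge to an existing copy of its vertex, and the other end to a new copy of its vertex. This gives a connected solution $H$ of $G_{i+1}$ with at most $k+1$ splits. If $H$ has no split, it is optimal. Otherwise we proceed as follows.

1. Apply Reduction Rules 1 and 2 exhaustively, and draw the reduced graph $H$ in the plane.
2. Compute the list of Lemma 7 for $s=c_0(k+1)$.
3. Apply Lemma 8 to each member of the list, and keep the reassembly with the fewest vertices.
4. Undo the reductions in reverse order, transforming the solution each time.

By Theorem 1, some set of at most $s$ corners has a reassembly that is an optimal solution. The list contains a similar set, so by Lemma 8 the solution found in Step 3 is optimal. Since the rules are safe, Step 4 gives an optimal solution of $G_{i+1}$.

Steps 1 and 4 take polynomial time. As $|T|\le2(k+1)$ and $s=O(k)$, Steps 2 and 3 take time $2^{O(k)}n^{O(1)}$. ∎

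This is a single algorithm for all $k$. It contains a fixed amount of data, namely the fixed pieces of Section 3 and the tests from Proposition 2(a) and (b). We do not give explicit bounds on the size of this data.

The matching lower bound follows from known hardness, by an argument of Cai and Juedes [5].

**Corollary 1.** *Unless the Exponential Time Hypothesis fails, no algorithm finds an optimal solution in time $2^{o(k)}n^{O(1)}$, where $k=\mathrm{spl}(G)$, even for cubic graphs.*

*Proof.* By [11], Max 3-SAT has an L-reduction to the splitting number of cubic graphs. It maps a formula with $m$ clauses to a graph with splitting number $O(m)$, and it maps an optimal solution back to an optimal truth assignment. An algorithm as in the statement would thus decide 3-SAT in time $2^{o(m)}$. This contradicts the Exponential Time Hypothesis [13]. ∎

## 6 Conclusion

We showed that the splitting number can be computed in time $2^{O(k)}n^{O(1)}$. This improves the dependence on $k$ from $2^{\mathrm{poly}(k)}$ to one that is optimal under the Exponential Time Hypothesis. The main step is Theorem 1: although a single split may move arbitrarily many edges, a reduced drawing with $k$ splits is only $O(k)$ corners away from an optimal one.

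Several questions remain. The polynomial factor of our algorithm has a large degree, and its constants are not explicit. Our proof also needs every vertex to be splittable, because the safeness of Reduction Rule 2 rests on the option of detaching a bridge. It does not cover the variant of [3] in which only a given set of vertices may be split. Finally, it would be interesting to know whether Theorem 2 extends to other surfaces, or to every minor-closed target class.
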